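\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gys}{Gys}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\id}{\mathrm{id}}
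\newcommand{\sw}{\mathrm{sw}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gc}{\check{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A short proof of the higher period formula of Liu and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the local conjecture of Ben-Zvi, Sakellaridis and Venkatesh, Liu and Wang showed that the geometric period of a Hecke eigensheaf along a strongly tempered variety is a Clifford module, and that Frobenius traces on this module compute the central derivatives of an $L$-function. We give a short proof of both statements, for the same action and with the same constant. For the Clifford relation, we let two legs move in the deformation to the normal cone of the diagonal, where the Euler class of the diagonal is a non-zero-divisor. The derivative formula is the trace of a power of the number operator on an exterior algebra.
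\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\subsubsection{Periods and derivatives of $L$-functions}
Relative Langlands duality \cite{BZSV} attaches to a suitable $G$-variety $X$ a dual Hamiltonian $\Gc$-variety, which predicts the $L$-value computed by the $X$-period. Over function fields, Yun and Zhang \cite{YZ} found that for toric periods on $\mathrm{PGL}_2$ the higher central derivatives also have a geometric meaning. Liu and Wang \cite{LW} joined these two pictures in the \emph{strongly tempered} case, where the dual variety is a symplectic representation. They let a Clifford algebra act on the geometric period of a Hecke eigensheaf and recover the derivatives from traces of this action. Wang \cite{Wan} related these traces to special cycles on shtukas.

\subsubsection{The existing proofs}
The hard step is a commutator relation between operators placed at two points of the curve $C$. The commutator vanishes off the diagonal of $C^2$, so it is the Gysin image of a class $\rho$. Restriction to the diagonal determines only the product $c_1(T_C)\cdot\rho$.

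In \cite[\S4.6]{LW} the factor $c_1(T_C)$ is cancelled by a computation which requires the genus to be different from one, together with three vanishing conditions. Liu \cite{Liu} removed these hypotheses. He constructs the classifying stack of formal multidisks with two sections, on which the Euler class of the diagonal is the loop rotation parameter $\hbar$, and develops Hecke operators, fusion and purity over this stack of infinite type. In both approaches the relation is then carried to $\Bun_G$ as an identity of cohomological correspondences. The derivative formula is deduced in \cite[\S3]{LW} by means of Pin structures, Zariski density and a case-by-case calculation in dimension two.

This article gives a shorter route through each of these steps.

\subsection{Main result}
Let $C$ be a smooth projective geometrically connected curve over $\FF_q$, of any genus $g$. Let $G$ be a split connected reductive group and $X$ a smooth affine $G$-variety. For a representation $V$ of $\Gc$, write $\PL(V)$ for the graded $k[\hbar]$-module of equivariant maps from $V$ to the Plancherel algebra with loop rotation $\PL_{X,\hbar}$ (see \S\ref{sec:plancherel}).

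\begin{assumption}\label{ass}
We are given a symplectic representation $(K,\omega_K)$ of $\Gc$ and a Frobenius-invariant element $c\in\PL(K)$ of degree $1$ such that $[c,c]=\hbar\,\omega_K$. Multiplication by $\hbar$ is injective on $\PL(K\otimes K)$.
\end{assumption}

For strongly tempered $X$ with dual representation $K$, the local conjecture \cite[\S8.5]{BZSV} assumed in \cite{LW} identifies $\PL_{X,\hbar}$ with the Weyl algebra of $K$. This algebra is free over $k[\hbar]$ and is generated by $K$ in degree $1$, subject to $vw-wv=\hbar\,\omega_K(v,w)$. So the conjecture implies Assumption~\ref{ass}.

\subsubsection{Geometric result}
Let $\sigma$ be a $\Gc$-local system on $C$ and $\LL_\sigma$ a Hecke eigensheaf on $\Bun_G$ with eigenvalue $\sigma$. Let $\pi:\Bun_G^X\to\Bun_G$ be the stack of $G$-bundles with an $X$-section. Put
\[
\int_X\LL_\sigma:=H_c^\bullet(\Bun_G^X,\pi^*\LL_\sigma),\qquad
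M:=H^1(C,K_\sigma)(1/2),\qquad
\omega_M(m,m'):=\int_C\omega_K(m\cup m').
\]
The form $\omega_M$ is symmetric and non-degenerate. The element $c$ defines operators $a(m)$ on $\int_X\LL_\sigma$ for $m\in M$. These are the Hecke operators of \cite[\S6.2]{LW}; we construct them in Definition~\ref{def:action}.

\begin{thm}\label{thm:clifford}
Under Assumption~\ref{ass}, for all $m,m'\in M$ we have
\[
a(m)a(m')+a(m')a(m)=\omega_M(m,m').
\]
Hence $a$ extends to an action of the Clifford algebra $\Cl(M)$ on $\int_X\LL_\sigma$.
\end{thm}

\subsubsection{Arithmetic result}
Suppose that $\sigma$ and $\LL_\sigma$ carry compatible Weil structures, that $\int_X\LL_\sigma$ is finite-dimensional, and that $H^0(C,K_\sigma)=0$. Let $F$ denote Frobenius. Define $z_r\in(M^{\otimes r})^*$ by the supertrace
\[
z_r(m_1,\dots,m_r)=\str\Big(a(m_1)\cdots a(m_r)F,\ \int_X\LL_\sigma\Big),
\]
and let $\omega_r$ be the form on $(M^{\otimes r})^*$ induced by $\omega_M$, with the sign given in \eqref{eq:norm}.

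\begin{thm}\label{thm:formula}
Under Assumption~\ref{ass} and the hypotheses above, for every $r\geq0$ we have
\[
\omega_r(z_r,z_r)=(-1)^{r(r-1)/2}\,\lambda\,(\log q)^{-r}
\Big(\frac{d}{ds}\Big)^r\Big|_{s=0}\Big(q^{(g-1)\dim(K)s}L(K_\sigma,s+1/2)\Big).
\]
The constant $\lambda=\lambda(\int_X\LL_\sigma)$, defined in \eqref{eq:lambda}, is independent of $r$ and agrees with that of \cite[\S3.4]{LW}.
\end{thm}

\begin{remark}
These two theorems contain the main result of \cite[\S1.2]{LW}, which is made precise in \cite[\S6.3]{LW}. Since $z_r=0$ for odd $r$, the sign may be written $(-1)^{r/2}$. The precise version there measures $z_r$ with a rescaled form, so it also carries a power of the scaling factor. That the genus restriction can be dropped is due to Liu \cite{Liu}.

The local conjecture is known in the Rankin--Selberg and orthogonal Gross--Prasad cases \cite{BFGT,BFT}. The evaluation of the constants in the Rankin--Selberg example \cite[\S7]{LW} is a separate computation, which we neither use nor repeat.
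\end{remark}

\subsection{Outline of the proof}
The proof has three steps, one for each of \S\ref{sec:linear}, \S\ref{sec:comm} and \S\ref{sec:period}. We use the definitions of \cite{LW}, but no result of \cite{LW} or \cite{Liu}.

\subsubsection{Linear algebra}
For a Clifford module $P$, the number $\omega_r(z_r,z_r)$ is, up to sign, a single supertrace $\str(\Omega^r(F\otimes F))$ on $P\otimes P$. A reformulation of this kind is suggested in a remark in \cite[\S3.3]{LW}. We observe that $P\otimes P$ is canonically a multiple of $\bigwedge M$, and that $\Omega$ acts on $\bigwedge^pM$ by the scalar $\frac12\dim M-p$. This gives the formula for all $F$ at once.

\subsubsection{Commutator relations}
We keep the excision argument of \cite{LW} but run it over a larger base $B\supset C^2$: the deformation to the normal cone of the diagonal, divided by $\Gm$. This is a smooth stack of finite type carrying an ordinary family of curves, so the usual facts about jets and fusion apply to it. Its diagonal is $C\times[\A^1/\Gm]$. By homotopy invariance, the class $\rho$ now lies in $H^\bullet(C)\otimes\PL(K\otimes K)$, where the Euler class acts as $1\otimes\hbar$ and can be cancelled.

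The idea of changing the base so that the Euler class becomes $\hbar$ is the one used by Liu \cite{Liu}, and a reduction to the curve $[\A^1/\Gm]$ was hoped for in \cite[Remark~4.49]{LW}. What we add is that the classical deformation suffices. The general principle that rotation equivariance quantizes a bracket supported on the diagonal is explained in \cite{BBBDN,But}.

\subsubsection{Higher period integrals}
We pass from formal discs to the period in one step, by a functor which is linear over sheaves on $C^2$. A Gysin map is obtained by tensoring with two fixed morphisms on $C^2$, so such a functor preserves it. This replaces the calculus of cohomological correspondences and the chain of reductions in \cite[\S4.2, \S\S4.6.1--4.6.3]{LW}.

\section{Notations and conventions}

\subsection{Super linear algebra}
We take $k=\overline{\mathbb{Q}}_\ell$ with $\ell\nmid q$, and fix $q^{1/2}\in k$. Coefficients are complexes of super vector spaces. Signs and supertraces refer to the total parity, which is the super parity plus the cohomological degree. We write $\langle1\rangle=\Pi[1](1/2)$, where $\Pi$ reverses the super parity. The line $k\langle1\rangle$ has even total parity, so these shifts produce no signs. A \emph{map of degree $d$} is an even morphism $\cF\to\cG\langle d\rangle$. We write $\Hom^\bullet$ for the cohomology of the complex $\Hom$.

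\subsection{Sheaves}\label{sec:sheaves}
Stacks are \'etale stacks, and sheaves and cohomology are taken over $\overline{\FF}_q$. We use the theory of ind-constructible sheaves in which the Plancherel algebra is defined; see \cite{LZ}, \cite[\S3.4]{HM} and \cite[\S10]{Zhu}. If $S=\varprojlim S_n$ is a cofiltered limit of finite type schemes with affine transition maps, then $\Shv(S)=\operatorname{Ind}\varinjlim\Shv_c(S_n)$. The functor $\Shv$, with $*$-pullbacks, sends colimits of stacks to limits.

We have $\otimes$ and $f^*$ for all maps. We have $f_!$ for representable maps of finite presentation, and for maps of Artin stacks locally of finite type. These satisfy base change and the projection formula, and $f_!=f_*$ for $f$ proper and representable. We also apply $f_!$ to sheaves supported on a finitely presented closed substack on which $f$ is representable of finite presentation.

\subsection{The disc and the Satake functor}\label{sec:satake}
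Let $\Aut(D)$ be the group of origin-preserving automorphisms of the formal disc $D$. It is the semidirect product of the rotations $\Gm$ and a subgroup isomorphic as a scheme to $\A^\infty=\Spec\overline{\FF}_q[a_1,a_2,\dots]$. The class $\hbar$ on $\BB\Aut(D)$ is the first Chern class of the tangent line at the origin.

We write $V\mapsto\IC_V$ for the Satake functor \cite{MV}, with values in sheaves on the local Hecke stack $(L^+G\backslash LG/L^+G)/\Aut(D)$. For irreducible $V$, the super parity of $\IC_V$ is that of the dimension of its Schubert variety. The functor is then symmetric monoidal for the commutativity constraint given by fusion.

For non-homogeneous $X$, the local conjecture uses a normalized action. In it, $\IC_V$ for $V$ of highest weight $\nu$ is shifted by $\langle(\eta,\nu)\rangle$, where $\eta$ is a character of $G$. This is again a tensor functor, and we absorb the shift into the notation $\IC_V$. For eigensheaves it amounts to a shift on each component of $\Bun_G$. It plays no role in the proofs.

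\section{Linear algebra: the norm of a Kolyvagin system}\label{sec:linear}
This section proves the derivative formula for an abstract Clifford module.
\begin{itemize}
\item In \S\ref{sec:square}, we identify the tensor square of the module and deduce the formula.
\item In \S\ref{sec:constant}, we compare our constant with that of \cite{LW}.
\end{itemize}

\begin{setting}\label{set:linear}
Let $M$ be a vector space of dimension $2n$ with a non-degenerate symmetric form $\omega$, and let $F\in\mathrm{O}(M)$. Let $P$ be a finite-dimensional $\mathbb{Z}/2$-graded vector space on which $M$ acts by odd operators satisfying $mm'+m'm=\omega(m,m')$. Suppose that $P$ has an even automorphism, also written $F$, with $F\circ m=F(m)\circ F$.
\end{setting}

The \emph{Kolyvagin system} of $P$ is the sequence $z_r(m_1,\dots,m_r)=\str(m_1\cdots m_rF,P)$. Fix an orthonormal basis $(e_i)$ of $M$. As in \cite{LW}, we regard $M$ as odd when extending $\omega$ to tensor powers. Thus
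\begin{equation}\label{eq:norm}
\omega_r(z_r,z_r)=(-1)^{r(r-1)/2}\sum_{i_1,\dots,i_r}z_r(e_{i_1},\dots,e_{i_r})^2.
\end{equation}

\subsection{The tensor square}\label{sec:square}
Let $\theta$ be the parity operator of $P$. In this section, tensor products of operators are taken without a sign rule. On $P\otimes P$, graded by $\theta\otimes\theta$, define odd operators
\[
u(m)=m\otimes1,\qquad v(m)=\theta\otimes m\theta,\qquad
\psi^+=u+v,\qquad \psi^-=\tfrac12(u-v).
\]
The anticommutators are $\{u(m),u(m')\}=-\{v(m),v(m')\}=\omega(m,m')$ and $\{u(m),v(m')\}=0$. Hence
\[
\{\psi^\pm(m),\psi^\pm(m')\}=0,\qquad\{\psi^+(m),\psi^-(m')\}=\omega(m,m'),
\]
and
\begin{equation}\label{eq:number}
m\theta\otimes m\theta=u(m)v(m)=\tfrac12\omega(m,m)-\psi^+(m)\psi^-(m).
\end{equation}

The relations among the $\psi^\pm$ are those of exterior multiplication and contraction. They present the matrix algebra $\End(\bigwedge M)$ \cite[Chapter~II]{Che}, so $P\otimes P$ is a multiple of $\bigwedge M$. The common kernel of the contractions on $\bigwedge M$ is $\bigwedge^0M$. Therefore, if $Q\subset P\otimes P$ is the common kernel of the $\psi^-(m)$, we have an isomorphism
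\begin{equation}\label{eq:fock}
{\textstyle\bigwedge}M\otimes Q\xrightarrow{\ \sim\ }P\otimes P,\qquad
m_1\wedge\cdots\wedge m_p\otimes y\longmapsto\psi^+(m_1)\cdots\psi^+(m_p)y.
\end{equation}
The $\psi^\pm(m)$ are odd, and $(F\otimes F)\psi^\pm(m)=\psi^\pm(Fm)(F\otimes F)$. So $Q$ is graded and stable under $F\otimes F$, and \eqref{eq:fock} respects parity and the action of $F$. Define
\begin{equation}\label{eq:lambda}
\lambda(P):=(-1)^n\str(F\otimes F,Q).
\end{equation}

\begin{prop}\label{prop:linear}
In Setting~\ref{set:linear}, for every $r\geq0$ we have
\[
\omega_r(z_r,z_r)=(-1)^{r(r-1)/2+n}\,\lambda(P)\,(\log q)^{-r}
\Big(\frac{d}{ds}\Big)^r\Big|_{s=0}\Big(q^{ns}\det(1-q^{-s}F,M)\Big).
\]
\end{prop}

\begin{proof}
Put $\Omega=\sum_ie_i\theta\otimes e_i\theta$. Expanding the power gives
\[
\str\big(\Omega^r(F\otimes F)\big)
=\sum_{i_1,\dots,i_r}\str(e_{i_1}\theta\cdots e_{i_r}\theta F)^2
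=\sum_{i_1,\dots,i_r}z_r(e_{i_1},\dots,e_{i_r})^2.
\]
Indeed, for even $r$ the factors $\theta$ cancel up to a sign, and for odd $r$ every term of both sums is zero.

By \eqref{eq:number} we have $\Omega=n-\sum_i\psi^+(e_i)\psi^-(e_i)$, which acts on $\bigwedge^pM\otimes Q$ by $n-p$. So the same supertrace equals
\[
(-1)^n\lambda(P)\sum_p(-1)^p(n-p)^r\tr\big(F,{\textstyle\bigwedge^p}M\big).
\]
Now use \eqref{eq:norm} and differentiate $q^{ns}\det(1-q^{-s}F,M)=\sum_p(-1)^pq^{(n-p)s}\tr(F,\bigwedge^pM)$.
\end{proof}

\subsection{The constant}\label{sec:constant}
This subsection is needed only to match \cite[\S3.4]{LW}, where the constant is defined for $\det(F,M)=1$ as follows. Write $P=S\otimes U$, where $S$ is the irreducible graded Clifford module, of dimension $2^n$. The group $\Spin(M)$ consists of the products of an even number of vectors $x$ with $\omega(x,x)=2$. Then $F$ acts on $P$ as $\widetilde F\otimes\varphi$, where $\widetilde F\in\Spin(M)$ lifts $F$, and the constant is $\str(\varphi)^2$.

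\begin{lemma}\label{lem:constant}
In this situation, $\lambda(P)=\str(\varphi)^2$.
\end{lemma}

\begin{proof}
If $\omega(x,x)=2$, then $x\theta\otimes x\theta$ is the identity on $Q$ by \eqref{eq:number}. So $\gamma\otimes\gamma$ is the identity on $Q$ for every $\gamma\in\Spin(M)$. We may therefore replace $\widetilde F$ by any element of $\Spin(M)$ without changing $\lambda(P)$.

Take $\widetilde F=x_1\cdots x_{2n}$ with $x_i=\sqrt2\,e_i$. This element anticommutes with $M$ and has square $(-1)^n$. So it lifts $-1\in\mathrm O(M)$, and it acts on $S$ as $\epsilon$ times the parity operator, with $\epsilon^2=(-1)^n$. Then $z_0=\epsilon\,2^n\str(\varphi)$, and Proposition~\ref{prop:linear} for $r=0$ reads $(-1)^n4^n\str(\varphi)^2=(-1)^n\lambda(P)\,4^n$.
\end{proof}

\section{Commutator relations}\label{sec:comm}
This section proves the commutator relation on formal discs, Theorem~\ref{thm:comm}.
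\begin{itemize}
\item In \S\ref{sec:sheaftheory}, we extend the K\"unneth formula and purity beyond finite type.
\item In \S\ref{sec:setup}, we define the moduli spaces and the operators.
\item In \S\ref{sec:statement}, we state the relation.
\item In \S\ref{sec:proof}, we prove it by deformation to the normal cone.
\end{itemize}

\subsection{Sheaf theory}\label{sec:sheaftheory}

\subsubsection{Homotopy invariance}
\begin{lemma}\label{lem:kunneth}
Let $f:\cY'\to\cY$ be a map of stacks, and let $\cF,\cG\in\Shv(\cY)$.
\begin{enumerate}
\item If $f$ is the projection $S\times\cY\to\cY$ with $S=C$ or $S=\A^\infty$, then the natural map
\[\Gamma(S,k)\otimes\Hom(\cF,\cG)\to\Hom(f^*\cF,f^*\cG)\]
is an isomorphism.
\item If $f$ becomes the projection $\A^\infty\times\cU\to\cU$ after base change along an \'etale-locally surjective map $\cU\to\cY$, then $f^*$ is fully faithful.
\end{enumerate}
\end{lemma}

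\begin{proof}
In (1), both sides send colimits in $\cY$ and in $\cF$ to limits. So we may assume that $\cY$ is affine and $\cF$ is constructible. Both sides then commute with colimits in $\cG$, so we may take $\cG$ constructible too. The map is now a filtered colimit of the same maps for schemes of finite type, with $\A^N$ in place of $\A^\infty$. For these it is the K\"unneth formula. For (2), apply (1) to each term of the \v{C}ech nerve of $\cU\to\cY$.
\end{proof}

\subsubsection{Gysin maps}
Let $B$ be a smooth Artin stack of finite type, $\Delta:A\to B$ a smooth divisor, and $j$ the inclusion of its complement. Put $k_A=\Delta_*k$, and let $\cl:k_A\to k\langle2\rangle$ be the cycle class. We use the same symbols after base change to any stack $\cZ$ over $B$.

For $\cF,\cG\in\Shv(\cZ)$ and $\rho:\Delta^*\cF\to\Delta^*\cG$, define
\begin{equation}\label{eq:gys}
\Gys(\rho):\ \cF\longrightarrow\cF\otimes k_A\xrightarrow{\ \Delta_*\rho\ }\cG\otimes k_A\xrightarrow{\ \id\otimes\cl\ }\cG\langle2\rangle.
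\end{equation}
The self-intersection formula $\Delta^*\cl=c_1(N_{A/B})$ gives
\begin{equation}\label{eq:selfint}
\Delta^*\Gys(\rho)=c_1(N_{A/B})\cdot\rho.
\end{equation}

Call a stack over $B$ \emph{pro-smooth} if it is a colimit of schemes, each of which is a cofiltered limit, with affine transition maps, of finite type schemes smooth over $B$.

\begin{lemma}\label{lem:purity}
Let $\iota:\cY\to\cZ$ be a finitely presented closed immersion of stacks over $B$, with $\cY$ pro-smooth. Put $\delta=\iota_*k$. Then every morphism $\varepsilon:\cF\to\delta\langle2\rangle$ with $j^*\varepsilon=0$ equals $\Gys(\rho)$ for some $\rho:\Delta^*\cF\to\Delta^*\delta$.
\end{lemma}

\begin{proof}
By the triangle $j_!j^*\cF\to\cF\to\cF\otimes k_A$, the map $\varepsilon$ factors through $\cF\otimes k_A$. So it suffices to show that
\[
\cl:\Hom(\cF\otimes k_A,\delta\otimes k_A)\longrightarrow\Hom(\cF\otimes k_A,\delta\langle2\rangle)
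\]
is an isomorphism. By the adjunction $(\iota^*,\iota_*)$ we may assume $\cZ=\cY$. Both sides send colimits in $\cY$ and in $\cF$ to limits. So we may assume that $\cY=\varprojlim S_n$ with $S_n$ smooth over $B$, and that $\cF$ is constructible. The map is then the filtered colimit of the same maps on the $S_n$. These are isomorphisms by purity for the smooth divisor $S_n\times_BA$ in the smooth scheme $S_n$.
\end{proof}

\subsection{Geometric setup}\label{sec:setup}

\subsubsection{Moduli spaces}
Let $\cC\to S$ be a smooth separated family of curves over a stack, with one or two sections $x_i$, called \emph{legs}. For an affine test scheme over $S$, let $D_x$ be the spectrum of the completed ring of $\cC$ along $\sum x_i$.

Let $\cZ_S\to S$ classify pairs $(\cE,\xi)$, where $\cE$ is a $G$-bundle on $D_x$ and $\xi$ is a section of the associated $X$-bundle away from the legs. Let $\iota:\cY_S\to\cZ_S$ be the locus where $\xi$ is \emph{regular}, that is, extends to $D_x$. Embed $X$ in a representation of $G$. On a test scheme, regularity is then the vanishing of a polar part of finite order, so $\iota$ is a finitely presented closed immersion. Put $\delta_S=\iota_*k$.

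The same definitions for the universal disc over $\BB\Aut(D)$ give
\[
\cZ^\loc=LX/(L^+G\rtimes\Aut(D)),
\]
its substack $\cY^\loc$, and a sheaf $\delta$. If there is one leg, or if the legs coincide, then $\cZ_S=S\times_{\BB\Aut(D)}\cZ^\loc$. If the legs are disjoint, then $\cZ_S=S\times_{\BB\Aut(D)^2}(\cZ^\loc)^2$. For $S=C$ and $S=C^2$ we always take the constant family with its tautological legs.

\subsubsection{Hecke functors}
The Hecke stack at $x_i$ classifies two points of $\cZ_S$ with an isomorphism over $D_x-x_i$. Let $h,h'$ be its projections to $\cZ_S$. Restriction to the disc at $x_i$ maps it to the local Hecke stack, and we put
\[
T_{V,i}\cF=h'_!(h^*\cF\otimes\IC_V).
\]
We drop $i$ when there is one leg. By Beauville--Laszlo gluing \cite{BL}, a modification of a bundle at $x_i$ is the same as a modification of its restriction to the disc at $x_i$. In particular, $h'$ is proper on the support of $\IC_V$.

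Over $C^2$, fusion \cite[\S5]{MV} gives an isomorphism
\begin{equation}\label{eq:fusion}
\sw:T_{V,1}T_{W,2}\cong T_{W,2}T_{V,1}.
\end{equation}
Off the diagonal it is the tautological identification of the two orders of modification at distinct points. On the diagonal it is the commutativity constraint $T_{V\otimes W}\cong T_{W\otimes V}$.

\subsubsection{The Plancherel algebra}\label{sec:plancherel}
By the definition of $\PL_{X,\hbar}$, we have $\PL(V)=\Hom^\bullet(T_V\delta,\delta)$, computed on $\cZ^\loc$. The commutator of $c_V\in\PL(V)$ and $c_W\in\PL(W)$ is
\[
[c_V,c_W]=c_V\circ T_V(c_W)-c_W\circ T_W(c_V)\circ\sw\ \in\PL(V\otimes W).
\]
An invariant form $V\otimes W\to k$ induces a map $T_{V\otimes W}\delta\to\delta$ of degree $0$. This is the meaning of $\omega_K$ in Assumption~\ref{ass}.

\subsubsection{Operators at a leg}\label{sec:leg}
Let $r_i:\cY_S\to\cY^\loc$ be restriction to the disc at $x_i$. By base change, $\iota^*T_{V,i}\delta_S$ is the direct image of $\IC_V$ from the stack of modifications at $x_i$ for which $\xi$ is regular on both sides. Given regularity on one side, regularity on the other can be tested on the disc at $x_i$. So this stack is the base change of its local version along $r_i$, and
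\[
\iota^*T_{V,i}\delta_S=r_i^*\iota^*T_V\delta.
\]
For $c_V\in\PL(V)$ of degree $d_V$, adjunction therefore gives a unique map
\[
c_{V,i}:T_{V,i}\delta_S\to\delta_S\langle d_V\rangle
\qquad\text{with}\qquad \iota^*c_{V,i}=r_i^*\iota^*c_V.
\]
Its formation commutes with base change in $S$. The uniqueness gives two descriptions:
\begin{itemize}
\item[(a)] If there is one leg, or if the legs coincide, then $c_{V,i}$ is the pullback of $c_V$.
\item[(b)] If the legs are disjoint, then $c_{V,1}$ and $c_{V,2}$ are the pullbacks of $c_V\boxtimes\id_\delta$ and $\id_\delta\boxtimes c_V$.
\end{itemize}
In case (a) we denote the pullback of an element of $\PL(V)$ by the same letter.

\subsection{Main result}\label{sec:statement}

\begin{setting}\label{set:comm}
Let $c_V\in\PL(V)$ and $c_W\in\PL(W)$ have degrees $d_V$ and $d_W$, and put $d=d_V+d_W$. Suppose that $[c_V,c_W]=\hbar b$ for some $b\in\PL(V\otimes W)$ of degree $d-2$, and that $\hbar$ is injective on $\PL(V\otimes W)$.
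\end{setting}

Define the two-leg commutator by
\begin{equation}\label{eq:twoleg}
[c_{V,1},c_{W,2}]=c_{V,1}\circ T_{V,1}(c_{W,2})-c_{W,2}\circ T_{W,2}(c_{V,1})\circ\sw.
\end{equation}

\begin{thm}\label{thm:comm}
In Setting~\ref{set:comm}, we have
\[
[c_{V,1},c_{W,2}]=\Gys(b):\ T_{V,1}T_{W,2}\delta_{C^2}\longrightarrow\delta_{C^2}\langle d\rangle,
\]
where the Gysin map is taken along the diagonal of $C^2$.
\end{thm}

\subsection{Proof of the commutator relation}\label{sec:proof}

\subsubsection{Deformation to the normal cone}
Let $\mathcal I$ be the ideal of the diagonal in $C^2$, with $\mathcal I^n=\mathcal O$ for $n\leq0$. The deformation to the normal cone \cite[Chapter~5]{Ful} is
\[
\widetilde B=\Spec_{C^2}\bigoplus_{n\in\mathbb Z}\mathcal I^n\tau^{-n}.
\]
The map $(\pr_1,\tau):\widetilde B\to C\times\A^1$ is a smooth separated family of pointed curves. Its fibre over $(x,\tau)$ is $(C,x)$ if $\tau\neq0$, and is the tangent line $(T_xC,0)$ if $\tau=0$. If $t$ is an \'etale coordinate on an open subset $C'\subset C$, then
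\begin{equation}\label{eq:coordinate}
w=(\pr_2^*t-\pr_1^*t)/\tau
\end{equation}
is a relative coordinate along the marked section over $C'\times\A^1$. The group $\Gm$ acts on the pointed family by scaling $\tau$. It scales $w$ by the inverse character.

Put
\[
A=C\times[\A^1/\Gm],\qquad B=[\widetilde B/\Gm].
\]
Then $B\to A$ is a family of curves with a section $\Delta:A\to B$. Its pullback $\cC=B\times_AB\to B$ has two legs: the marked point $x_1$ and the tautological point $x_2$. They coincide exactly on the smooth divisor $A\subset B$. On the open substack $\tau\neq0$, the pair $A\subset B$ is the diagonal $C\subset C^2$, and $\cC$ is the constant family with its usual legs.

We need three facts about this family.

\begin{lemma}\label{lem:smooth}
The stack $\cY_B$ is pro-smooth over $B$.
\end{lemma}

\begin{proof}
The divisor $n(x_1+x_2)$ is finite and locally free over $\widetilde B$. So the Weil restrictions of $X$ and $G$ along it are smooth and affine over $\widetilde B$ \cite[\S7.6]{BLR}. Let $J_X$ and $J_G$ be their limits over $n$. Since $G$ is smooth, a $G$-bundle on $D_x$ is trivial \'etale-locally on the test scheme. Hence $\cY_B$ is the colimit of the \v{C}ech nerve of $J_X\to\cY_B$. The terms of this nerve are $(J_X\times_{\widetilde B}J_G\times_{\widetilde B}\cdots\times_{\widetilde B}J_G)\times\Gm^p$, which have the required form.
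\end{proof}

\begin{lemma}\label{lem:fusion}
The isomorphism \eqref{eq:fusion} extends over $B$. The extension is tautological over $B-A$ and is the commutativity constraint over $A$.
\end{lemma}

\begin{proof}
The two composite functors are given by equivariant kernels on the Beilinson--Drinfeld Grassmannian of $(\cC,x_1,x_2)$, and \eqref{eq:fusion} is an isomorphism of these kernels over $C^2$. Each kernel is a proper direct image of a twisted product of $\IC_V$ and $\IC_W$, so it is universally locally acyclic over $B$. Its fibres are $\IC_V\boxtimes\IC_W$ or $\IC_{V\otimes W}$, which are perverse.

For universally locally acyclic, fibrewise perverse sheaves over a smooth base, restriction to a dense open subset of the base is fully faithful \cite[Theorem~1.10]{HS}. By smooth descent the same holds for equivariant sheaves and over stacks. Applied to $C^2\subset B$, this gives the extension. Applied to $C^2-C\subset B-A$ and to $C\subset A$, it identifies the two restrictions.
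\end{proof}

The next lemma is the reason for passing from $C^2$ to $B$.

\begin{lemma}\label{lem:euler}
For every representation $U$ of $\Gc$, pullback gives an isomorphism
\[
H^\bullet(C)\otimes\PL(U)\xrightarrow{\ \sim\ }\Hom^\bullet(T_U\delta_A,\delta_A),
\]
under which $c_1(N_{A/B})$ acts as $1\otimes\hbar$.
\end{lemma}

\begin{proof}
Let $\kappa:A\to C\times\BB\Aut(D)$ record the point of $C$ and the disc around the marked point. Then $\cZ_A$ is the base change of $C\times\cZ^\loc$ along $\kappa$.

Over $C'$, the coordinate \eqref{eq:coordinate} identifies this disc with $D$, on which $\Gm$ acts by rotations. So over $C'$ the map $\kappa$ is the product of $\id_{C'}$ with
\[
[\A^1/\Gm]\to\BB\Gm\to\BB\Aut(D).
\]
Its base change along $C'\to C'\times\BB\Aut(D)$ is therefore
\[
C'\times(\A^1\times\Aut(D))/\Gm\ \cong\ C'\times\A^\infty.
\]
By Lemma~\ref{lem:kunneth}(2), pullback along $\cZ_A\to C\times\cZ^\loc$ is fully faithful. Lemma~\ref{lem:kunneth}(1) with $S=C$ now gives the isomorphism. Finally, the normal bundle of the section $\Delta$ is the tangent line of the disc, whose first Chern class is the pullback of $\hbar$.
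\end{proof}

\subsubsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:comm}]
By Lemma~\ref{lem:fusion}, formula \eqref{eq:twoleg} defines a morphism
\[\varepsilon:T_{V,1}T_{W,2}\delta_B\to\delta_B\langle d\rangle\]
on $\cZ_B$. Over $B-A$, both of its terms are the pullback of $c_V\boxtimes c_W$, by \S\ref{sec:leg}(b). So $j^*\varepsilon=0$. By Lemmas~\ref{lem:purity} and~\ref{lem:smooth}, we have $\varepsilon=\Gys(\rho)$ for some map $\rho:T_{V\otimes W}\delta_A\to\delta_A\langle d-2\rangle$.

Over $A$, the morphism $\varepsilon$ is the pullback of $[c_V,c_W]=\hbar b$, by \S\ref{sec:leg}(a). By \eqref{eq:selfint} and Lemma~\ref{lem:euler},
\[
(1\otimes\hbar)(\rho-1\otimes b)=0\qquad\text{in }H^\bullet(C)\otimes\PL(V\otimes W).
\]
Hence $\rho=1\otimes b$ and $\varepsilon=\Gys(b)$. Restricting to the open substack $C^2\subset B$ proves the theorem.
\end{proof}

\begin{remark}
The proof uses the injectivity of $\hbar$ only in degrees $d-2$, $d-3$ and $d-4$. It therefore also applies under the hypotheses of \cite[Theorem~4.47]{LW}, where the last two groups vanish. Liu's theorem needs only degree $d-2$. The difference does not matter here, because the local conjecture gives injectivity in every degree.
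\end{remark}

\section{Higher period integrals and derivatives of \texorpdfstring{$L$}{L}-functions}\label{sec:period}
This section deduces the theorems of the introduction.
\begin{itemize}
\item In \S\ref{sec:functor}, we integrate sheaves on formal discs against the eigensheaf.
\item In \S\ref{sec:clifford}, we define the Hecke action and prove Theorem~\ref{thm:clifford}.
\item In \S\ref{sec:final}, we prove Theorem~\ref{thm:formula}.
\end{itemize}

\subsection{Integration against an eigensheaf}\label{sec:functor}
Let $N\in\{1,2\}$. Let $\Bun^X_{G,N}$ classify $N$ points of $C$, a $G$-bundle on $C$, and an $X$-section away from these points. We have maps over $C^N$
\[
\cZ_{C^N}\xleftarrow{\ f\ }\Bun^X_{G,N}\xrightarrow{\ \pi_N\ }\Bun_G\times C^N\xrightarrow{\ p\ }C^N,
\]
where $f$ restricts to $D_x$ and $\pi_N$ forgets the section. The map $\pi_N$ is representable of finite presentation on each locus of bounded pole order. All the sheaves below are supported on such loci.

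Hecke functors $T_{V,i}$ are defined on the two middle stacks by the same formula as before. Their Hecke correspondences are Cartesian over $f$, by Beauville--Laszlo gluing. They are Cartesian over $\pi_N$, because a modification does not change the bundle away from the legs. So $f^*$ and $\pi_{N,!}$ commute with Hecke functors, naturally in the kernel.

Let $T^t_{V,i}=h_!(h'^*(-)\otimes\IC_V)$ be the transposed functor. With the convention for eigenvalues of \cite[\S6.1]{LW}, the eigensheaf comes with isomorphisms
\begin{equation}\label{eq:eigen}
T^t_{V,i}(\LL_\sigma\boxtimes k)\cong\LL_\sigma\boxtimes\pr_i^*V_\sigma.
\end{equation}
By the definition of an eigensheaf, these are natural in $V$ and compatible with composition, fusion and restriction to the diagonal.

Define
\[
\Phi_N(\cF)=p_!\big((\LL_\sigma\boxtimes k)\otimes\pi_{N,!}f^*\cF\big)\in\Shv(C^N).
\]
Write $P=\int_X\LL_\sigma$, and identify it with the complex $\Gamma_c(\Bun_G^X,\pi^*\LL_\sigma)$. Since $f^{-1}(\cY_{C^N})=\Bun_G^X\times C^N$, the sheaf $\Phi_N(\delta_{C^N})$ is constant with value $P$.

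\begin{lemma}\label{lem:phi}
The functors $\Phi_N$ have the following properties.
\begin{enumerate}
\item We have $\Delta^*\Phi_2=\Phi_1\Delta^*$ and $\Phi_2(\Gys(\rho))=\Gys(\Phi_1(\rho))$.
\item There are isomorphisms $\Phi_N(T_{V,i}\cF)\cong\pr_i^*V_\sigma\otimes\Phi_N(\cF)$, natural in $V$ and $\cF$. They are compatible with $\Delta^*$ and with $T_VT_W=T_{V\otimes W}$, and they take $\sw$ to the swap of tensor factors.
\item For $c_V\in\PL(V)$, we have $\Phi_2(c_{V,i})=\pr_i^*\Phi_1(c_V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first identity is base change. By the projection formula, $\Phi_2$ commutes with tensoring by objects and morphisms of $\Shv(C^2)$. So it preserves the two outer arrows of \eqref{eq:gys}. It sends the middle arrow to a map between sheaves supported on the diagonal, whose restriction to the diagonal is $\Phi_1(\rho)$.

(2) Put $\cG=\pi_{N,!}f^*\cF$. The projection formula on the global Hecke stack gives
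\[
\Phi_N(T_{V,i}\cF)=p_!\big((\LL_\sigma\boxtimes k)\otimes T_{V,i}\cG\big)
=p_!\big(T^t_{V,i}(\LL_\sigma\boxtimes k)\otimes\cG\big).
\]
The same identities hold for the kernels of composite Hecke functors, naturally in the kernel. Now apply \eqref{eq:eigen} and its compatibilities.

(3) Consider the stack classifying a point of $\Bun_G^X\times C^N$ and a modification of the bundle at $x_i$. The sheaf $\pi_{N,!}f^*T_{V,i}\delta_{C^N}$ is the $!$-direct image of $\IC_V$ from this stack. By \S\ref{sec:leg}, the map $\pi_{N,!}f^*c_{V,i}$ first restricts to the closed locus where the section stays regular, and then applies the pullback of $\iota^*c_V$ from the disc at $x_i$. For $N=2$, all these stacks and maps are the products with $C$ of those for $N=1$. The claim follows by base change.
\end{proof}

\subsection{Hecke actions and Clifford relations}\label{sec:clifford}
For $c_V\in\PL(V)$ of degree $d_V$, Lemma~\ref{lem:phi}(2) makes $\Phi_1(c_V)$ a map $V_\sigma\otimes P\to P\langle d_V\rangle$ of sheaves on $C$.

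\begin{defn}\label{def:action}
For $m\in H^\bullet(C,V_\sigma)$ and $y\in P$, put
\[
a_{c_V}(m)\,y=\int_C\Phi_1(c_V)(m\otimes y).
\]
Here $\int_C$ takes the component in $H^2(C)\otimes P=P(-1)$. Under Assumption~\ref{ass}, we put $a=a_c$.
\end{defn}

Thus $c_V$ is pulled back to the global stack, pushed forward to $\Bun_G\times C$, paired with $\LL_\sigma$ and integrated. This is the definition of \cite[\S4.4, \S6.2]{LW}, with the integral over $C$ taken last.

\begin{cor}\label{cor:comm}
In Setting~\ref{set:comm}, for $m\in H^e(C,V_\sigma)$ and $m'\in H^{e'}(C,W_\sigma)$ we have
\[
a_{c_V}(m)\,a_{c_W}(m')-(-1)^{ee'}a_{c_W}(m')\,a_{c_V}(m)=a_b(m\cup m').
\]
\end{cor}

\begin{proof}
Apply $\Phi_2$ to Theorem~\ref{thm:comm}. By Lemma~\ref{lem:phi} we obtain the identity
\[
\pr_1^*\Phi_1(c_V)\circ\big(\id\otimes\pr_2^*\Phi_1(c_W)\big)
-\pr_2^*\Phi_1(c_W)\circ\big(\id\otimes\pr_1^*\Phi_1(c_V)\big)\circ\sw
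=\Gys(\Phi_1(b))
\]
of maps $(V_\sigma\boxtimes W_\sigma)\otimes P\to P\langle d\rangle$ on $C^2$. Evaluate it on $(\pr_1^*m\cup\pr_2^*m')\otimes y$ and integrate over $C^2$.

In the first term, only the $H^2(C)$-component of $\Phi_1(c_W)(m'\otimes y)$ contributes. Classes in $H^2(C)$ are even, so this term gives $a_{c_V}(m)a_{c_W}(m')y$ with no sign. The second term is computed in the same way, after $\sw$ has contributed the sign $(-1)^{ee'}$. The right-hand side gives $\int_C\Phi_1(b)((m\cup m')\otimes y)$, because the integral over $C^2$ of a Gysin image is the integral over the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clifford}]
Take $V=W=K$, $c_V=c_W=c$ and $b=\omega_K$. By the naturality in Lemma~\ref{lem:phi}(2), we have $\Phi_1(b)=\omega_K\otimes\id_P$. So $a_b(m\cup m')$ is the scalar $\omega_M(m,m')$. Corollary~\ref{cor:comm} with $e=e'=1$ is now the Clifford relation.
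\end{proof}

\subsection{The higher period formula}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The operators $a(m)$ are odd, since $m$ has cohomological degree one and the maps in Definition~\ref{def:action} are even. These maps commute with Frobenius, because $c$ is Frobenius-invariant. The Tate twists $(1/2)$ from $M$, $(1/2)$ from $c$ and $(-1)$ from $\int_C$ cancel, so $F\circ a(m)=a(Fm)\circ F$. Likewise $F$ preserves $\omega_M$. Together with Theorem~\ref{thm:clifford}, this puts $(M,P)$ in Setting~\ref{set:linear}.

Since $K_\sigma$ is self-dual and $H^0(C,K_\sigma)=0$, we also have $H^2(C,K_\sigma)=0$. The Euler characteristic formula and Grothendieck's formula for the $L$-function give
\[
\dim M=2(g-1)\dim K,\qquad L(K_\sigma,s+1/2)=\det(1-q^{-s}F,M).
\]
So $n=(g-1)\dim K$, which is even. The theorem follows from Proposition~\ref{prop:linear} and Lemma~\ref{lem:constant}.
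\end{proof}

\end{document}
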